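\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Hn}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{On the largest eigenvalue of a Hermitian multi-matrix model at low temperature. Spikes without external source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest eigenvalue of a Hermitian one-matrix model has Tracy--Widom fluctuations for generic potentials, and an outlier appears only after an external source is added or the potential is tuned. We show that this fails for several matrices. We determine the limiting distributions of the top eigenvalues at low temperature for every polynomial potential whose trace has a stable finite-dimensional minimizer with a simple top level. Neither convexity nor weak coupling is assumed. The limit is the Tracy--Widom law or the law of the largest eigenvalue of a finite GUE matrix, and both occur on open sets of potentials. For each $d\ge2$ there is an open set of two-matrix potentials for which the limit is Tracy--Widom when $d$ divides the matrix size $n$, while for $n\equiv r\pmod d$, $0<r<d$, exactly $r$ eigenvalues leave the bulk and fluctuate like the $r\times r$ GUE. For $d=2$ the potentials are quartic.
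\end{abstract}

\section{Introduction}

Let $V$ be a self-adjoint polynomial in $k$ non-commuting variables and let $L>0$. On the set $\Hn_n^k$ of $k$-tuples of $n\times n$ Hermitian matrices, consider the probability density
\begin{equation}\label{model}
p_n(X)=\frac1{Z_n}e^{-nL\Tr V(X)},\qquad X=(X_1,\dots,X_k).
\end{equation}
We ask which limiting distributions the largest eigenvalue $\xi_{\max}(n)$ of $X_1$ can have when $V$ is not specially tuned.

For $k=1$ the answer is known. For every confining $V$ and all but countably many $L$ the potential $LV$ is regular \cite{KM}, and then $\xi_{\max}(n)$ has the Tracy--Widom limit $F_0$ on the scale $n^{-2/3}$ \cite{DKMVZ,DG}. Baik and Wang \cite{BW1,BW2} added an external source of finite rank to a general regular potential, extending \cite{BBP,Pe}. Below a critical strength the limit remains $F_0$. Above it, a cluster of $r$ source eigenvalues pulls $r$ eigenvalues out of the bulk, and these fluctuate on the scale $n^{-1/2}$ like a GUE matrix of size $r$. We write $G_r$ for the distribution function of the largest eigenvalue under the density proportional to $e^{-\Tr M^2/2}$ on $\Hn_r$. Thus $G_1$ is the standard normal law.

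For $k\ge2$ much less is known. Figalli and Guionnet \cite{FG} proved the Tracy--Widom limit for small perturbations of sums of convex one-matrix potentials. Certain two-matrix models with bilinear coupling can be analyzed by Riemann--Hilbert methods \cite{DKM}, and outliers are excluded for a class of convex potentials in \cite{JNP}. The study of large $L$ was begun by Guionnet and Maurel-Segala \cite{GMS}. They found the global law when the leading potential is convex, a sum of one-matrix terms, or a squared commutator.

These results suggest that $F_0$ should be the generic law for every $k$. It is not. Consider
\begin{equation}\label{quartic}
V=(2X_1^2+2X_2^2-1)^2+(X_1^2-X_2^2)^2+2(X_1X_2+X_2X_1)^2-\epsilon X_1
\end{equation}
with $\epsilon>0$ small. For even $n$, the minimizer of $\Tr V$ is a direct sum of $2\times2$ blocks, each close to one half of a pair of Pauli matrices. For odd $n$ one dimension is left over. We shall prove that it survives at positive temperature and acts as a spike. For large $L$, the limit of $\xi_{\max}(n)$ is Tracy--Widom along even $n$ and Gaussian along odd $n$, and no small change of the coefficients removes this effect. It is an instance of a general description of the edges at low temperature.

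\subsection{Assumptions on the potential and preliminary notation}\label{sec:ass}

For a tuple of matrices put $\|X\|_p^p=\sum_\alpha\Tr|X_\alpha|^p$ and $\langle X,Y\rangle=\sum_\alpha\Tr X_\alpha^*Y_\alpha$, and let $\|X\|$ be the largest operator norm of an entry. The symbol $\dist$ refers to $\|\cdot\|_2$. Positive constants $c,C$ never depend on $n$, and $a\asymp b$ means $c\le a/b\le C$.

Let $D$ be the degree of $V$ and $V_D$ its homogeneous part of that degree. We assume throughout that $V$ is \emph{confining}:
\begin{equation}\label{conf}
\Tr V_D(X)\ge c\|X\|_D^D\qquad\text{for all $n$ and all } X\in\Hn_n^k.
\end{equation}
Let $\pi\in\Hn_d^k$ be irreducible, and let $\rho\in\Hn_q^k$, $q\ge0$, have no summand equivalent to $\pi$. Put
\[
n=dN+q,\qquad \sigma=\pi^{\oplus N}\oplus\rho,\qquad \cO=\{U\sigma U^*:U\in U(n)\}.
\]
We call $(\pi,\rho)$ a \emph{stable ground state} of $V$ if
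\begin{equation}\label{stable}
\Tr V(X)\ge\Tr V(\sigma)+c\dist(X,\cO)^2\qquad\text{for all $N\ge1$ and all } X\in\Hn_n^k.
\end{equation}
In other words, the minimum is unique up to conjugation and is non-degenerate, uniformly in $N$.

An eigenvalue $\xi$ of $\sigma_1$ is a \emph{simple level} if it occurs in just one of the inequivalent irreducible summands of $\sigma$, and is simple there. It is a \emph{bulk level} if that summand is $\pi$, and a \emph{defect level} otherwise. Its multiplicity $m$ in $\sigma_1$ is $N$ in the first case and a fixed number $r$ in the second. Let $\Pi$ be its spectral projection. We denote by $\lambda_1\ge\dots\ge\lambda_m$ the eigenvalues of $X_1$ that occupy the positions which $\xi$ occupies in the ordered spectrum of $\sigma_1$. If $\xi$ is the top level, then $\lambda_1=\xi_{\max}(n)$.

The tuple $\sigma$ generates a finite-dimensional $C^*$-algebra $\B$ that does not depend on $N$. Let $\B'\subset M_n$ be its commutant and $\mathcal G$ the unitary group of $\B'$. For a simple level, $\mathcal G$ acts on the range of $\Pi$ as the whole group $U(m)$.

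A linear map $M_n^i\to M_n^j$ is \emph{elementary} if its entries are finite sums of maps $K\mapsto bKb'$, with $b,b'\in\B$ independent of $N$. Such a map is bounded in every norm $\|\cdot\|_p$, $1\le p\le\infty$, uniformly in $N$. It commutes with left and right multiplication by $\B'$. Elementary maps are matrices over the finite-dimensional $C^*$-algebra $\B\otimes\B^{\rm op}$, which acts faithfully on $(M_n,\langle\cdot,\cdot\rangle)$. Hence their adjoints, their Moore--Penrose inverses $(\cdot)^+$, and the orthogonal projections onto their kernels and ranges are again elementary.

The map $\ad K=([K,\sigma_\alpha])_{\alpha}$ is elementary with kernel $\B'$. Writing $K=K^\parallel+K^\perp$ with $K^\parallel\in\B'$ and $K^\perp\perp\B'$, we get
\begin{equation}\label{gap}
\|K^\perp\|_2\le C\|\ad K\|_2 .
\end{equation}
Since $\sigma$ is a minimizer,
\[
\cE(Y):=\Tr V(\sigma+Y)-\Tr V(\sigma)=\tfrac12\langle Y,\cQ Y\rangle+W_0(Y).
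\]
Here $\cQ$ is elementary, and $W_0$ is a sum of traces of monomials of degrees $3,\dots,D$ in $Y$, with coefficients from $\B$ between the factors. By H\"older's inequality, such a trace of degree $j$ is $O(\|Y\|_j^j)$. Hence \eqref{conf} gives $\cE(Y)\ge c\|Y\|_D^D-C\|Y\|_2^2$. With $\Phi(Y)=\|Y\|_2^2+\|Y\|_D^D$, it follows that
\begin{equation}\label{Phi}
\cE(Y)\ge c\|Y\|_2^2\quad\text{implies}\quad\cE(Y)\ge c'\Phi(Y).
\end{equation}

\subsection{Reduction to a convex model}

Our analysis rests on the fact that, modulo conjugation, \eqref{model} is exponentially close to a uniformly log-concave measure. A \emph{word} is a finite product of contractions from $\B$ and unitaries $e^{itY_\alpha}$. Its \emph{length} is the sum of the numbers $|t|$.

\begin{thm}\label{thm:red}
Let $(\pi,\rho)$ be a stable ground state of $V$ and let $\xi$ be a simple level. For every small $\delta>0$ there is $L_0$ such that for $L\ge L_0$ and $N\ge1$ there exist a $\mathcal G$-invariant subspace $\cS\subset\Hn_n^k$ and a smooth $\mathcal G$-invariant function $S$ on $\cS$ with the following properties.
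\begin{enumerate}
\item[(a)] One can couple $X$ with a random $Y\in\cS$ of density proportional to $e^{-nLS(Y)}$ so that, with probability at least $1-2e^{-n}$, we have $\|Y\|<\delta$ and $X$ is unitarily conjugate to $\sigma+Y$.
\item[(b)] The orthogonal projection onto $\cS$ is elementary. Every $Y\in\cS$ satisfies $[Y_1,\Pi]=0$, and $\cS$ contains $(A,0,\dots,0)$ for every Hermitian $A=\Pi A\Pi$.
\item[(c)] With respect to $\|\cdot\|_2$, we have $c\le\Hess S\le C$, and $\Hess S$ is $C$-Lipschitz.
\item[(d)] There is a complex measure $\mu$, independent of $N$, on pairs of words $(u_\omega,u'_\omega)$ of total length $|\omega|$, such that $\int(1+|\omega|)^3\,d|\mu|<\infty$ and
\[
S(Y)=\tfrac12\langle Y,\cQ Y\rangle+\int\frac1n\Tr u_\omega(Y)\Tr u'_\omega(Y)\,d\mu(\omega).
\]
\end{enumerate}
\end{thm}

In particular, all eigenvalues of $X_1$ lie within $\delta$ of the corresponding eigenvalues of $\sigma_1$. On the event in (a), and for $\delta$ less than half the distance from $\xi$ to the other levels, $\lambda_1,\dots,\lambda_m$ are exactly the eigenvalues of $\xi+H$, where
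\[
H=\Pi Y_1\Pi\in\Hn_m .
\]
By (b), $H$ is an orthogonal projection of $Y$. It therefore has a density proportional to $e^{-nLF(H)}$, where $F$ is smooth and $U(m)$-invariant, and
\begin{equation}\label{marg}
c\le\Hess F\le C .
\end{equation}
The lower bound holds because uniform log-concavity passes to marginals \cite{BL}. The upper bound holds because $\Hess F$ is a conditional expectation of a block of $\Hess S$ minus a covariance.

\subsection{Statement of main results}

In the first two theorems, $(\pi,\rho)$ is a stable ground state of $V$, $L\ge L_0$ is fixed, and $n=dN+q\to\infty$.

\subsubsection{Bulk case}

\begin{thm}\label{thm:bulk}
Let $\xi$ be a simple bulk level. There are deterministic $x_n$ and $\gamma_n\asymp1$ such that, for each $J$, the vector $(\gamma_nn^{2/3}(\lambda_j-x_n))_{j\le J}$ converges in distribution to the $J$ largest points of the Airy point process. In particular,
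\[
\mathbb P\big(\gamma_nn^{2/3}(\lambda_1-x_n)\le T\big)\to F_0(T).
\]
\end{thm}

\subsubsection{Defect case}

\begin{thm}\label{thm:def}
Let $\xi$ be a simple defect level of multiplicity $r$. There are deterministic $x_n$ and $\gamma_n\asymp1$ such that $(\gamma_nn^{1/2}(\lambda_j-x_n))_{j\le r}$ converges in distribution to the eigenvalues of the $r\times r$ GUE. In particular,
\[
\mathbb P\big(\gamma_nn^{1/2}(\lambda_1-x_n)\le T\big)\to G_r(T).
\]
\end{thm}

\subsubsection{Open sets of potentials}

Openness refers to the real vector space of self-adjoint polynomials of degree at most $D$.

\begin{thm}\label{thm:open}
(a) The hypotheses of Theorems \ref{thm:bulk} and \ref{thm:def} are open conditions on $V$, and $L_0$ can be chosen locally constant.

(b) For every $d\ge2$ there are an integer $D$ and a non-empty open set $\mathcal U_d$ of confining potentials in two variables such that the following holds for all $V\in\mathcal U_d$ and $L\ge1$.
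\begin{itemize}
\item Along $n\equiv0\pmod d$, $\xi_{\max}(n)$ has the limit $F_0$ on the scale $n^{-2/3}$.
\item Along $n\equiv r\pmod d$, $1\le r<d$, the top $r$ eigenvalues of $X_1$ stay at a distance at least $c$ from the others with probability tending to $1$, and $\xi_{\max}(n)$ has the limit $G_r$ on the scale $n^{-1/2}$.
\end{itemize}

(c) For $d=2$ one can take $D=4$. For each small $\epsilon>0$, one can choose $\mathcal U_2$ to contain all large multiples of \eqref{quartic}.
\end{thm}

Thus every law $G_r$ occurs on an open set of potentials with no external source. The generic Tracy--Widom behavior of one-matrix models has no analogue for two matrices.

\begin{rmk}
The results concern large $L$ only. We do not compute $x_n$ and $\gamma_n$, and we do not claim that potentials with a stable ground state are dense.
\end{rmk}

\subsection{Comments on the proofs and organization of the paper}

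Theorems \ref{thm:bulk}, \ref{thm:def} and \ref{thm:open} are proved in Sections \ref{sec:bulk}, \ref{sec:def} and \ref{sec:open}. The first proof uses Caffarelli's contraction theorem to verify the loop equation criterion of Bourgade and Huang \cite{BH}. The second uses the covariance formula of Helffer and Sj\"ostrand \cite{HS}.

The main obstacle to Theorem \ref{thm:red} is that the thermal part of $\Tr V$ is of order $n/L$, whereas a defect changes $\Tr V$ by $O(1)$. Estimates in the norm $\|\cdot\|_2$ therefore cannot detect defects. In Section \ref{sec:loc} we obtain control in operator norm by an argument of Peierls type, in which the rank of a perturbation plays the role of the size of a contour. Section \ref{sec:red} completes the proof by gauge fixing in the manner of Faddeev and Popov \cite{FP}. These two sections do not use Sections \ref{sec:bulk}--\ref{sec:open}.

\section{Proof of Theorem \ref{thm:bulk}: bulk case}\label{sec:bulk}

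Since $nL\asymp N$, the theorem follows from \eqref{marg} and the next statement.

\begin{prop}\label{prop:TW}
Let $H\in\Hn_N$ have density proportional to $e^{-NF(H)}$, where $F$ is smooth and unitarily invariant and $c\le\Hess F\le C$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. There are $x_N$ and $\gamma_N\asymp1$ such that, for each $J$, the points $a_j=\gamma_NN^{2/3}(\lambda_j-x_N)$, $j\le J$, converge in distribution to the $J$ largest Airy points.
\end{prop}

We use two known results.

\medskip\noindent
\textbf{Caffarelli's theorem} \cite{Ca,CP}. If $\Hess A\le a$ and $\Hess B\ge b>0$, then the Brenier map from the probability density $e^{-A}$ to the probability density $e^{-B}$ is $\sqrt{a/b}$-Lipschitz.

\medskip\noindent
\textbf{The criterion of Bourgade and Huang} (the case $\beta=2$ of \cite[Theorem 1.12]{BH}). Let $s_N(w)=b_N+\sum_{j\le N}(a_j-w)^{-1}$, with random real $a_j$ and a real constant $b_N$. Suppose that for every $p\ge1$, uniformly for $w_1,\dots,w_p$ in compact subsets of $\C\setminus\mathbb R$,
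\begin{multline}\label{BH}
\E\Big[(s_N(w_1)^2-w_1)\prod_{j=2}^ps_N(w_j)+\sum_{j=2}^p\partial_{w_j}\frac{s_N(w_1)-s_N(w_j)}{w_1-w_j}\prod_{l\ne1,j}s_N(w_l)\Big]\\
=o(1)\Big(1+\E\max_j|s_N(w_j)|^{p+1}\Big).
\end{multline}
Then $\sum_j\delta_{a_j}$ converges in distribution, in the vague topology, to the Airy point process.

\subsection{Comparison with the GUE}

Let $g_1>\dots>g_N$ be the eigenvalues of a matrix with density proportional to $e^{-N\Tr G^2/2}$, and let $\Theta$ be the Brenier map from this density to that of $H$. Both $\Theta$ and $\Theta^{-1}$ are $C$-Lipschitz gradients of convex functions, so $\Theta$ is also uniformly strongly monotone. By uniqueness, it commutes with unitary conjugation. The map $\nabla F$ has the same properties. Both maps therefore preserve diagonal matrices and commute with permutations of the diagonal.

We realize the eigenvalues as $\lambda=\Theta(g)$ and put $h=\nabla F(\lambda)$. Let $\bar g_j\in[-2,2]$ be the point above which the semicircle law has mass $(j-1)/N$. Put $\bar\lambda=\Theta(\bar g)$ and $\bar h=\nabla F(\bar\lambda)$. Comparing a vector with the vector obtained by exchanging two of its entries gives
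\begin{equation}\label{gaps}
\lambda_i-\lambda_j\asymp h_i-h_j\asymp g_i-g_j\qquad(i\ne j),
\end{equation}
and likewise for the barred quantities. Also,
\begin{equation}\label{l2}
\|\lambda-\bar\lambda\|_2+\|h-\bar h\|_2\le C\|g-\bar g\|_2 .
\end{equation}
Translate $H$ by a scalar so that $\bar\lambda_1=0$, and put $h_*=\bar h_1$. As $\E\sum_j h_j=0$, these estimates give $|h_*|\le C$.

Set $\varepsilon=1/100$, $\ell=N^{-5/9}$ and $t_j=(j/N)^{2/3}$. Let $\Omega$ be the event that
\[
|g_j-\bar g_j|\le N^{-2/3+\varepsilon}\min(j,N+1-j)^{-1/3}\qquad\text{for all }j.
\]
By rigidity \cite{EYY}, its complement has probability smaller than every power of $1/N$. All quantities below are bounded by $N^C(1+\|g\|_2)^C$, so this complement is negligible in expectations.

On $\Omega$, \eqref{l2} is $O(N^{-1/2+\varepsilon})$. Hence some $j\le N^{1/6}$ satisfies $|\lambda_j-\bar\lambda_j|+|h_j-\bar h_j|\le CN^{-7/12+\varepsilon}\le\ell$. For this $j$ we have $t_j\le\ell$, so \eqref{gaps} yields $|\lambda_1|+|h_1-h_*|\le C\ell$. Using \eqref{gaps} again, we find on $\Omega$ that
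\begin{equation}\label{loc}
|\lambda_j|+|h_j-h_*|\le C(t_j+\ell),\qquad -\lambda_j\ge ct_j-C\ell\qquad\text{for all } j.
\end{equation}
The barred quantities satisfy the same bounds.

\subsection{Evaluation of the loop equation}

Define
\[
f(z)=\frac{h_*}2+\frac1N\sum_j\frac1{\lambda_j-z},\qquad
Q(z)=\frac{h_*^2}4-\frac1N\sum_j\frac{h_j-h_*}{\lambda_j-z}.
\]
The eigenvalue density is proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2e^{-NF(\lambda)}$. Integration by parts gives, for smooth symmetric $\phi$ that is bounded together with its gradient,
\begin{equation}\label{loop}
\E\big[(f(z)^2-Q(z))\phi\big]=\frac1{N^2}\E\sum_j\frac{\partial_j\phi}{\lambda_j-z}.
\end{equation}

We claim that there are deterministic real numbers $Q_0$ and $\kappa\asymp1$ such that, for every fixed $R$, on $\Omega$,
\begin{equation}\label{affine}
Q(z)=Q_0+\kappa z+O(N^{-7/10})\qquad\text{if }|z|\le R\ell\text{ and }|\operatorname{Im}z|\ge N^{-2/3}/R.
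\end{equation}
Let $K=\lfloor N^{1/6+\varepsilon}\rfloor$, so that $t_K/\ell\to\infty$. By \eqref{loc}, the terms with $j\le K$ contribute at most $CKt_KN^{-1/3}\le CN^{-13/18+5\varepsilon/3}$ to $Q$. For $j>K$, both $|\lambda_j-z|$ and $|\bar\lambda_j-z|$ are of order $t_j$, and so
\[
\frac{h_j-h_*}{\lambda_j-z}=\frac{\bar h_j-h_*}{\bar\lambda_j}+z\,\frac{\bar h_j-h_*}{\bar\lambda_j^2}
+O\Big(\frac{\ell^2}{t_j^2}+\frac{|\lambda_j-\bar\lambda_j|+|h_j-\bar h_j|}{t_j}\Big).
\]
We have $\sum_j t_j^{-2}\le CN^{4/3}$. By the Cauchy--Schwarz inequality and \eqref{l2}, the errors contribute $O(N^{-7/9}+N^{-5/6+\varepsilon})$. This proves \eqref{affine}, with
\[
\kappa=\frac1N\sum_{j>K}\frac{h_*-\bar h_j}{\bar\lambda_j^2}\asymp\frac1N\sum_{j>K}\frac1{t_j}\asymp1 .
\]

Next we show that $|Q_0|\le C\ell$. Take $z=i\ell$, and let $\bar f$ be the value of $f(z)$ at the configuration $\bar\lambda$. By \eqref{loc}, both $|\lambda_j-z|$ and $|\bar\lambda_j-z|$ are of order $t_j+\ell$. Hence $\operatorname{Im}\bar f\asymp\sqrt\ell$, and on $\Omega$
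\[
|f(z)-\bar f|\le\frac CN\Big(\sum_j(t_j+\ell)^{-4}\Big)^{1/2}N^{-1/2+\varepsilon}\le CN^{-1+\varepsilon}\ell^{-5/4}=o(\sqrt\ell).
\]
Now \eqref{loop} with $\phi=1$ gives $\bar f^2=Q_0+i\kappa\ell+o(\sqrt\ell\,|\bar f|)$. The imaginary part of this relation shows that $|\bar f|\le C\sqrt\ell$. The real part then shows that $|Q_0|\le C\ell$.

\subsection{Proof of Proposition \ref{prop:TW}}

Put $x_N=-Q_0/\kappa$ and $\gamma_N=\kappa^{1/3}$. For $z=x_N+w/(\gamma_NN^{2/3})$ set
\[
s_N(w)=\frac{N^{1/3}}{\gamma_N}f(z)=b_N+\sum_j\frac1{a_j-w},\qquad b_N=\frac{N^{1/3}h_*}{2\gamma_N}.
\]
Since $|x_N|\le C\ell$, \eqref{affine} applies for $w$ in compact subsets of $\C\setminus\mathbb R$. On $\Omega$ it gives $N^{2/3}\gamma_N^{-2}Q(z)=w+O(N^{-1/30})$. Take $w=w_1$ and $\phi=\prod_{j\ge2}s_N(w_j)$ in \eqref{loop}, and use
\[
\sum_i\frac1{(a_i-w_1)(a_i-w_j)^2}=\partial_{w_j}\frac{s_N(w_1)-s_N(w_j)}{w_1-w_j}.
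\]
The result is \eqref{BH}. So the points $a_j$ converge vaguely to the Airy process.

It remains to rule out points escaping to $+\infty$. The sequence $N^{2/3}\max_j(g_j-g_{j+1})$ is tight. To see this, cut $[-2,2]$ into equal intervals of length about $MN^{-2/3}$, with $M$ large. The expected counting function of the GUE differs from its semicircle value by $O(1)$ \cite{GT}. So the $j$th interval from the nearer endpoint contains at least $cM^{3/2}j^{1/2}$ eigenvalues on average. A determinantal process with Hermitian kernel misses a set with probability at most the exponential of minus this average. A union bound and the tightness of $N^{2/3}(g_1-2)$ and $N^{2/3}(g_N+2)$ prove the assertion.

By \eqref{gaps}, $\max_j(a_j-a_{j+1})$ is tight too. For large $M$ and then large $N$, with probability close to $1$ there is a point $a_j$ in $[-M,M]$, there is none in $[M,3M]$, and there is no gap of length $2M$. On this event $a_1\le M$. Thus the top points converge. \qed

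\section{Proof of Theorem \ref{thm:def}: defect case}\label{sec:def}

Identify a Hermitian matrix $A$ on the range of $\Pi$ with $(A,0,\dots,0)\in\cS$, so that $\Tr AH=\langle A,Y\rangle$. By $U(r)$-invariance, $\E H$ is a scalar and
\begin{equation}\label{cov}
nL\operatorname{Cov}(\Tr AH,\Tr A'H)=a_n\Tr AA'+b_n\Tr A\Tr A',
\end{equation}
where we take $b_n=0$ if $r=1$. By \eqref{marg} and the Brascamp--Lieb and Cram\'er--Rao inequalities, this form is bounded above and below. We show that $H$ is asymptotically Gaussian and that $b_n\to0$. The theorem then follows with $x_n=\xi+\frac1r\E\Tr H$ and $\gamma_n=\sqrt{L/a_n}$.

\subsection{Asymptotic normality}

Let $Y(t)$ be the stationary solution of $dY=-\nabla S(Y)\,dt+\sqrt{2/(nL)}\,dB$ on $\cS$. Let $J_t$ solve $\dot J_t=-\Hess S(Y(t))J_t$ with $J_0=1$. Then $J_t$ has norm at most $e^{-ct}$, and the Helffer--Sj\"ostrand formula reads
\begin{equation}\label{HS}
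nL\operatorname{Cov}(\langle A,Y\rangle,\langle A',Y\rangle)=\int_0^\infty\E\langle A,J_tA'\rangle\,dt .
\end{equation}
Fix $A$ and replace $S$ by $S-\theta\langle A,\cdot\rangle$, which has the same Hessian. Driving both equations by the same Brownian motion gives a stationary coupling with $\|Y^\theta(t)-Y(t)\|_2\le C|\theta|$. As $\Hess S$ is Lipschitz, $J_t$ changes by at most $C|\theta|te^{-ct}$, and \eqref{HS} changes by $O(|\theta|)$. Taking $\theta=s/\sqrt{nL}$, we obtain
\[
\frac{d^2}{ds^2}\log\E\, e^{s\sqrt{nL}\Tr AH}=nL\operatorname{Var}(\Tr AH)+O(|s|n^{-1/2}).
\]
Hence every subsequential limit of $\sqrt{nL}(H-\E H)$ is Gaussian, with covariance the limit of \eqref{cov}.

\subsection{Evaluation of $b_n$}

Let $r\ge2$, and let $v_1,v_2$ be orthonormal vectors in the range of $\Pi$. By \eqref{cov}, \eqref{HS} and dominated convergence, it suffices to show that $\E\langle v_2v_2^*,J_t\,v_1v_1^*\rangle\to0$ for each fixed $t$.

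Differentiate the formula in Theorem \ref{thm:red}(d) twice by Duhamel's formula, and project onto $\cS$. This gives $\Hess S=\mathcal K+\mathcal R$. The entries of $\mathcal K$ and $\mathcal R$ are integrals, against finite measures independent of $n$, of maps of the respective forms
\[
A\mapsto\Big(\frac1n\Tr u''\Big)\,uAu',\qquad A\mapsto\frac1n\Tr(uA)\,u',
\]
where $u,u',u''$ are words. Both $\mathcal K$ and $\mathcal R$ are bounded in $\|\cdot\|_2$. Moreover, $\mathcal K$ is bounded in $\|\cdot\|_1$, and $\|\mathcal RA\|_2\le Cn^{-1/2}\|A\|_1$.

Expand $J_t$ in its time-ordered exponential series, which converges uniformly in $n$. Each term containing $\mathcal R$ contributes $O(n^{-1/2})$. Each other term is an integral, against a fixed finite measure, of quantities bounded by $|v_2^*uv_1|\le1$, where $u$ is a product of words evaluated at finitely many $Y(t_i)$.

Some element of $\mathcal G$ fixes $v_1$ and reverses $v_2$. Conjugation by it preserves the law of the process, so $\E\, v_2^*uv_1=0$. Further, $v_2^*uv_1$ is a Lipschitz function of the $Y(t_i)$. These are in turn Lipschitz functions of $Y(0)$ and, in the Cameron--Martin norm, of $n^{-1/2}B$. The Poincar\'e inequalities for $Y(0)$ and $B$ give $\E|v_2^*uv_1|^2=O(1/n)$. Dominated convergence finishes the proof. \qed

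\section{Proof of Theorem \ref{thm:open}: open sets of potentials}\label{sec:open}

\subsection{Perturbation of ground states}

The following lemma allows several minimizing orbits.

\begin{lemma}\label{lem:pert}
Let a self-adjoint tuple $\sigma$ generate a finite-dimensional $C^*$-algebra $\B$. For $n$ in some set, let $\mathcal M_n$ be a non-empty conjugation-invariant set of unital $*$-representations of $\B$ on $\C^n$. Assume that each irreducible representation occurs in a member of some $\mathcal M_n$, and that
\begin{equation}\label{fam}
\Tr V(X)\ge\Tr V(\varphi(\sigma))+c\min_{\varphi'\in\mathcal M_n}\|X-\varphi'(\sigma)\|_2^2\qquad(X\in\Hn_n^k,\ \varphi\in\mathcal M_n).
\end{equation}
Let the coefficients of $V'$ be within a small $\epsilon$ of those of $V$. Then $\B$ has a self-adjoint generating tuple $\sigma'=\sigma+O(\epsilon)$ such that every $X$ satisfies
\[
\Tr V'(X)\ge\Tr V'(\varphi(\sigma'))+c'\|X-\varphi(\sigma')\|_2^2\qquad\text{for some }\varphi\in\mathcal M_n ,
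\]
with $c'>0$ independent of $V'$. For corresponding irreducible summands $\tau$ of $\sigma$ and $\tau'$ of $\sigma'$, we have $\Tr V'(\tau')=\Tr V'(\tau)+O(\epsilon^2)$.
\end{lemma}

\begin{proof}
Apply \eqref{fam} to small perturbations of a single irreducible summand $\tau$. This shows that $\tau$ is a critical point of $\Tr V$ whose Hessian is positive definite in the directions normal to its orbit. By the implicit function theorem, it continues to a critical point $\tau'=\tau+O(\epsilon)$ of $\Tr V'$. This defines $\sigma'$ and gives the last assertion. The tuple $\sigma'$ generates $\B$ since this is an open condition.

The entries of $\sigma'-\sigma$ are polynomials in $\sigma$ of bounded degree with coefficients $O(\epsilon)$. So any two representations satisfy
\[
\|\varphi'(\sigma'-\sigma)-\varphi(\sigma'-\sigma)\|_2\le C\epsilon\|\varphi'(\sigma)-\varphi(\sigma)\|_2 .
\]
Given $X$, choose $\varphi\in\mathcal M_n$ so that $Y=X-\varphi(\sigma')$ has the least norm $\|Y\|_2$. Then choose $\varphi'\in\mathcal M_n$ with $\varphi'(\sigma)$ nearest to $\varphi(\sigma)+Y$. We have $\|\varphi'(\sigma)-\varphi(\sigma)\|_2\le2\|Y\|_2$, and hence
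\[
\|\varphi(\sigma)+Y-\varphi'(\sigma)\|_2\ge\|X-\varphi'(\sigma')\|_2-C\epsilon\|Y\|_2\ge\tfrac12\|Y\|_2 .
\]
By \eqref{fam} and the argument for \eqref{Phi}, $\Tr V(\varphi(\sigma)+Y)-\Tr V(\varphi(\sigma))\ge c\Phi(Y)$. Replacing $(V,\sigma)$ by $(V',\sigma')$ changes the left side by at most $C\epsilon\Phi(Y)$, because neither expression has a term linear in $Y$.
\end{proof}

When $\mathcal M_n$ is a single orbit, the lemma says that \eqref{stable} is an open condition. Confinement and the simplicity of a level are clearly open. The local uniformity of $L_0$ is explained in Remark \ref{rmk:unif}. This proves (a).

For (b) and (c) it is now enough to exhibit one potential that has a suitable stable ground state in each residue class. We then take for $\mathcal U_d$ the set of all $LV'$ with $V'$ near that potential and $L>L_0$.

\subsection{The quartic potential}

Let $V_0$ be \eqref{quartic} with $\epsilon=0$. It is confining, since $\Tr(X_1^2+X_2^2)^2\ge\|X\|_4^4$. Identify $X$ with $Z=X_1+iX_2$. Then
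\[
\Tr V_0=\Tr V_1+\|X_1X_2+X_2X_1\|_2^2,\qquad V_1=(ZZ^*+Z^*Z-1)^2+Z^{*2}Z^2 .
\]
Let $\pi$ be the pair with $Z=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let $z_0=\sqrt{2/5}$. We verify \eqref{fam} for $V_0$. The minimizers are $\pi^{\oplus N}$ for $n=2N$, and the four tuples $\pi^{\oplus N}\oplus i^jz_0$ for $n=2N+1$.

Let $n=2N+1$. After conjugation, $Z=\Sigma O$ with $O$ unitary and $\Sigma=\diag(\sqrt{a_1},\dots,\sqrt{a_n})$, where $a_1\ge\dots\ge a_n\ge a_{n+1}:=0$. Put
\[
I=\Tr Z^{*2}Z^2=\sum_{i,j} a_ia_j|O_{ij}|^2,\qquad \psi(a,a')=(a+a'-1)^2+aa'.
\]
Expanding the square gives
\[
\Tr V_1=\sum_i\psi(a_i,a_{n+1-i})+3\mathcal D,\qquad \mathcal D=I-\sum_ia_ia_{n+1-i}.
\]
Summation by parts gives
\begin{equation}\label{rearr}
\mathcal D=\sum_{s,t}(a_s-a_{s+1})(a_t-a_{t+1})\Big[\sum_{i\le s,\,j\le t}|O_{ij}|^2-(s+t-n)_+\Big].
\end{equation}
Every bracket is non-negative, because $(|O_{ij}|^2)$ is doubly stochastic. Moreover,
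\[
\psi(a,a')\ge c\big((\sqrt a-1)^2+a'\big)\quad(a\ge a'\ge0),\qquad \psi(a,a)=\tfrac15+5(a-z_0^2)^2 .
\]
So, with $e=\Tr V_1-\frac15$ and $\Sigma_0=\diag(1_N,z_0,0_N)$, we have $\|\Sigma-\Sigma_0\|_2^2+\mathcal D\le Ce$.

Let $\kappa$ be the sum of $|O_{ij}|^2$ over $i,j\le N+1$, omitting $i=j=N+1$. We claim that $\kappa\le Ce$. If $e$ is below a small constant, then $a_N-a_{N+1}$ and $a_{N+1}-a_{N+2}$ are at least $\frac13$. The terms $(s,t)=(N,N+1)$ and $(N+1,N)$ of \eqref{rearr} then give $\kappa\le9\mathcal D$. Otherwise $e\ge c$. All but $Ce$ of $a_1,\dots,a_{N+1}$ exceed $\frac14$, so $\kappa\le16I+Ce\le16(e+\frac15)+Ce\le C'e$. This proves the claim.

Split $O$ into blocks of sizes $N,1,N$. By double stochasticity, the blocks off the antidiagonal have total squared norm $O(\kappa)$. Replace these blocks by $0$, and the three antidiagonal blocks by their unitary polar factors. The resulting unitary $O_0$ satisfies $\|O-O_0\|_2^2\le C\kappa$, since a contraction $A$ has $\|A\|_1\ge\|A\|_2^2$. Thus
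\[
\|Z-\Sigma_0O_0\|_2^2\le Ce,\qquad\text{and $\Sigma_0O_0$ is conjugate to }\pi^{\oplus N}\oplus z_0e^{i\theta}\text{ for some }\theta .
\]
If $e\le1$, this also gives $|\sin2\theta|\le C(\|X_1X_2+X_2X_1\|_2+\sqrt e)$. If $e>1$, changing $\theta$ costs only $O(1)=O(e)$ in squared distance. In both cases \eqref{fam} follows.

For $n=2N$ we omit the middle index and take $e=\Tr V_1$. Then $\sum_{i,j\le N}|O_{ij}|^2\le16I+Ce\le C'e$ holds directly, and the rest is unchanged.

Now apply Lemma \ref{lem:pert} to $V=V_0-\epsilon X_1$. The four one-dimensional summands acquire the energies $\frac15-\epsilon\operatorname{Re}(i^jz_0)+O(\epsilon^2)$. The one with $j=0$ is strictly the lowest, and the four orbits are within a bounded distance of each other. Hence $V$ has a stable ground state in both residue classes. For even $n$, the top level is a simple bulk level near $\frac12$. For odd $n$, it is a defect level of multiplicity one near $z_0>\frac12$. This proves (c).

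\subsection{General $d$}

Let $\pi$ consist of $\diag(1,\dots,d)$ and the adjacency matrix of the path on $\{1,\dots,d\}$. Let $\rho_0=(d+1,0)\in\Hn_1^2$. The tuple $\sigma=\pi\oplus\rho_0$ generates $M_d\oplus\C$.

Let $p_1,\dots,p_{d+1}$ be the Lagrange polynomials for the nodes $1,\dots,d+1$, and put $y_{ij}=p_i(X_1)X_2p_j(X_1)$. Consider the following finite list of polynomials $R$:
\[
y_{ij}\ \text{ if $\{i,j\}$ is not an edge of the path},\qquad y_{ij}y_{ji}-p_i(X_1)\ \text{ if it is}.
\]
Take a large even $D$, with $D>2\deg R$ for all $R$. Let $w_\alpha\ge0$ be a polynomial of degree $D$ whose real zeros are double and are exactly the eigenvalues of $\sigma_\alpha$. The potential
\[
V_0=w_1(X_1)+w_2(X_2)+\sum_RR^*R
\]
is confining and vanishes at $\sigma$. We verify \eqref{fam} with $\mathcal M_n$ the set of all representations. The argument is a quantitative form of the usual stability of matrix units.

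Put $e=\Tr V_0(X)$. Round the eigenvalues of each $X_\alpha$ to the nearest zero of $w_\alpha$, and call the result $\hat X$. Then $\Phi(X-\hat X)\le Ce$, and H\"older's inequality gives $\|R(\hat X)\|_2^2\le Ce$ for every $R$.

At $\hat X$, the $p_i$ are the spectral projections of $\hat X_1$, of ranks $m_i$ say, and the $y_{ij}$ are the blocks of $\hat X_2$. The bounds on the $R$ show that $\sum_{i<d}|m_i-m_{i+1}|\le Ce$. They also show that, at a cost $Ce$ in squared distance, we may replace the non-edge blocks by $0$ and the edge blocks by partial isometries of maximal rank.

After this replacement, consider the vectors in the range of $p_1$ that are carried isometrically along the whole path. They form a subspace of codimension at most $Ce$ in that range. They generate an invariant subspace on which the pair is a multiple of $\pi$. Its complement in the range of $p_1+\dots+p_d$ is invariant and has dimension at most $Ce$. On this complement we replace the pair by copies of $\rho_0$, again at a cost $Ce$. This proves \eqref{fam}.

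Apply Lemma \ref{lem:pert} to $V=V_0+\epsilon p_{d+1}(X_1)$. The perturbed summands $\pi'$ and $\rho_0'$ have energies $O(\epsilon^2)$ and $\epsilon+O(\epsilon^2)$. Let $n=dN+r$ with $0\le r<d$. A representation with $r+dj$ copies of $\rho_0'$ exceeds the energy of $\pi'^{\oplus N}\oplus\rho_0'^{\oplus r}$ by at least $\epsilon j$, and its squared distance from that orbit is at most $Cj$. So $(\pi',\rho_0'^{\oplus r})$ is stable. The top level is a simple bulk level near $d$ if $r=0$. Otherwise it is a simple defect level of multiplicity $r$ near $d+1$. This proves (b). \qed

\section{Localization in operator norm}\label{sec:loc}

We return to the setting of Section \ref{sec:ass}. In this section and the next, $c$ and $C$ are also independent of $\delta$ and $L$.

\begin{prop}\label{prop:loc}
For every $\delta>0$ and all $L\ge L_0(\delta)$,
\[
\mathbb P\Big(\min_{U\in U(n)}\|X-U\sigma U^*\|>\delta\Big)\le e^{-n}.
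\]
\end{prop}

We may assume that $\delta$ is small. Call $Y\in\Hn_n^k$ \emph{horizontal} if it is orthogonal to the range of $\ad$. For horizontal $Y$,
\begin{equation}\label{hor}
|\langle Y,\Delta\rangle|\le C\|Y\|\,\|\Delta\|_2^2\qquad\text{for all }\Delta\in\cO-\sigma .
\end{equation}
Indeed, if $\Delta=U\sigma U^*-\sigma$, then
\[
\Delta=(\ad U^\perp)U^*=\ad\big(U^\perp(U^\parallel)^*\big)+(\ad U^\perp)(U^\perp)^* .
\]
The first term is orthogonal to $Y$. The second has trace norm at most $C\|\Delta\|_2^2$, by \eqref{gap}.

\subsection{Removal of the large eigenvalues}

\begin{lemma}\label{lem:peierls}
Put $\nu=2\dim\B$. If $\min_U\|X-U\sigma U^*\|>\delta$, then there are $j\ge1$ and $Z\in\Hn_n^k$ such that
\begin{equation}\label{peierls}
\operatorname{rank}Z_\alpha\le\nu j,\qquad\Phi(Z)\ge j\delta^2,\qquad\|X-Z\|\le C,\qquad\Tr V(X)-\Tr V(X-Z)\ge c_1\Phi(Z),
\end{equation}
where $c_1>0$ is a constant.
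\end{lemma}

\begin{proof}
After conjugation, $X=\sigma+Y$ with $\|Y\|_2=\dist(X,\cO)$. Then $Y$ is horizontal, and $2\langle Y,\Delta\rangle\le\|\Delta\|_2^2$ for all $\Delta\in\cO-\sigma$.

Let $j\ge1$ be the total number of eigenvalues of $Y_1,\dots,Y_k$ of modulus greater than $\delta$. Let $P$ be the projection onto the smallest $\B$-invariant subspace that contains the corresponding eigenvectors. Then $P\in\B'$ and $\operatorname{rank}P\le j\dim\B$. Put
\[
Y'=(1-P)Y(1-P),\qquad Z=Y-Y' .
\]
We have $\|Y'\|\le\delta$, and the first three assertions follow. Also $Y'$ is horizontal, since $\ad^*$ commutes with multiplication by $\B'$.

Let $\Delta\in\cO-\sigma$ be nearest to $Z$, so that $\|\Delta\|_2\le2\|Z\|_2$. By \eqref{hor},
\[
\|Z-\Delta\|_2^2=\|Z\|_2^2+\big(\|\Delta\|_2^2-2\langle Y,\Delta\rangle\big)+2\langle Y',\Delta\rangle\ge(1-C\delta)\|Z\|_2^2 .
\]
Hence \eqref{stable} and \eqref{Phi} give $\cE(Z)\ge c\Phi(Z)$.

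The difference $\cE(Y'+Z)-\cE(Y')-\cE(Z)$ consists of the monomials that contain both $Y'$ and $Z$. Those with exactly one factor $Z$ have trace zero, because $P$ commutes with $\B$ and $(1-P)Z(1-P)=0$. The others are $O(\delta\Phi(Z))$ by H\"older's inequality. So $\cE(Y)-\cE(Y')\ge c_1\Phi(Z)$ for small $\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}

Fix $j\ge1$ and $l\ge0$, and put $\tau=2^lj\delta^2$. We bound the probability that \eqref{peierls} holds for some $Z$ with $\tau\le\Phi(Z)<2\tau$.

Each $Z_\alpha$ factors as $AB^*$, where $A,B\in\C^{n\times\nu j}$ have norm $\|\cdot\|_{2D}$ at most $(2\tau)^{1/(2D)}$. By comparison of volumes, this ball has a net of relative mesh $\theta$ with at most $(3/\theta)^{2\nu jn}$ points. Take Hermitian parts of products of net points. This gives a deterministic set of at most $(3/\theta)^{4k\nu jn}$ tuples, one of which, $Z_0$, satisfies
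\[
\|Z-Z_0\|_D\le C\theta\tau^{1/D},\qquad\operatorname{rank}(Z-Z_0)_\alpha\le3\nu j .
\]
Since $\|X-Z\|\le C$ and $j\le\tau/\delta^2$,
\[
|\Tr V(X-Z_0)-\Tr V(X-Z)|\le C\big(\|Z-Z_0\|_1+\|Z-Z_0\|_D^D\big)\le C\theta\delta^{-2}\tau .
\]
Choosing $\theta=c\delta^2$, we obtain $\Tr V(X)-\Tr V(X-Z_0)\ge c_1\tau/2$.

For fixed $Z_0$, translation invariance of Lebesgue measure gives
\[
\E\exp\big(nL[\Tr V(X)-\Tr V(X-Z_0)]\big)=1 .
\]
By Markov's inequality and a union bound, the probability in the proposition is at most
\[
\sum_{j\ge1}\sum_{l\ge0}\exp\Big(Cnj\log\frac1\delta-\frac{c_1}2nL\delta^22^lj\Big).
\]
This is at most $e^{-n}$ when $L$ is large. \qed

\section{Proof of Theorem \ref{thm:red}}\label{sec:red}

\subsection{Choice of the subspace}

Define
\[
\cS^\C=\big\{Y\in M_n^k:\ [\Pi,Y_1]=0,\ \text{and }Y\perp\ad K\text{ whenever }[\Pi,K]=0\big\},\qquad\cS=\cS^\C\cap\Hn_n^k .
\]
The space $\cS^\C$ is closed under adjoints and is the kernel of an elementary map. If $A=\Pi A\Pi$, then $\Tr A[K,\sigma_1]=0$ for all $K$. So (b) holds.

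We have $M_n^k=\operatorname{ran}(\ad)\oplus\cS^\C$. Indeed, $\sigma_1-\xi$ is invertible on $\ker\Pi$. Hence, relative to $\Pi$, the off-diagonal blocks of $K$ correspond bijectively to those of $[K,\sigma_1]$. We can therefore remove the off-diagonal blocks of $Y_1$ by subtracting some $\ad K$, and then project orthogonally along the image of the block-diagonal matrices $K$. Conversely, if $\ad K\in\cS^\C$, then $K$ is block diagonal, and so $\ad K$ is orthogonal to itself.

Let $\Gamma$ be the orthogonal projection onto $(\cS^\C)^\perp$, and put $\Lambda=(\Gamma\ad)^+\Gamma$. This map is elementary, its range is $(\B')^\perp$, and
\[
\ker\Lambda=\cS^\C,\qquad\Lambda\ad K=K^\perp .
\]
It sends Hermitian tuples to anti-Hermitian matrices. Expanding \eqref{stable} to second order at $\sigma$ gives
\begin{equation}\label{coer}
\langle Y,\cQ Y\rangle\ge c\dist(Y,\operatorname{ran}\ad)^2\ge c'\|Y\|_2^2\qquad(Y\in\cS).
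\end{equation}
The last step uses $Y=(1-\ad\Lambda)(Y-\ad K)$, valid for all $K$.

\subsection{Change of variables}

Let $\cS_\delta=\{Y\in\cS:\|Y\|<\delta\}$, and define $\mathcal F_Y:M_n\to M_n$ by $\mathcal F_YK=\Lambda[K,Y]$.

\begin{lemma}\label{lem:slice}
For small $\delta$, the set $\cO_\delta$ of all conjugates of $\sigma+\cS_\delta$ contains every $X$ with $\min_U\|X-U\sigma U^*\|\le c\delta$. Conditioned on $\cO_\delta$, the conjugacy class of $X$ is distributed as that of $\sigma+Y$, where $Y\in\cS_\delta$ has density proportional to $e^{-nL\cE(Y)}\det(1+\mathcal F_Y)$.
\end{lemma}

\begin{proof}
Suppose that $\|X-\sigma\|\le\eta$, with $\eta$ small. Consider the map
\[
K\mapsto K+\Lambda(e^{-K}Xe^K-\sigma)
\]
on anti-Hermitian $K\perp\B'$ with $\|K\|\le C\eta$. Its leading linear part $K-\Lambda\ad K$ vanishes. So it maps this ball into itself and is a contraction in operator norm. At the fixed point, $e^{-K}Xe^K-\sigma$ lies in $\cS$ and has norm $O(\eta)$. This proves the first assertion.

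Suppose next that $U(\sigma+Y)U^*=\sigma+Y'$ with $Y,Y'\in\cS_\delta$. Then $\ad U=Y'U-UY$. Apply $\Lambda$, which annihilates $Y'U^\parallel-U^\parallel Y$. We get $U^\perp=\Lambda(Y'U^\perp-U^\perp Y)$, and so $\|U^\perp\|\le C\delta\|U^\perp\|$. Hence $U\in\mathcal G$. Thus $(U,Y)\mapsto U(\sigma+Y)U^*$ is a bijection from $(U(n)\times\cS_\delta)/\mathcal G$ onto $\cO_\delta$.

Its differential at $(1,Y)$ is $(K,\dot Y)\mapsto\ad K+[K,Y]+\dot Y$, where $K\perp\B'$ is anti-Hermitian and $\dot Y\in\cS$. Compose it with the fixed isomorphism $Z\mapsto(\Lambda Z,Z-\ad\Lambda Z)$. The result is block triangular, with diagonal blocks $1+\mathcal F_Y$ and $1$. The real determinant of the first block equals the complex determinant of $1+\mathcal F_Y$ on $M_n$, because $\mathcal F_Y$ takes values in $(\B')^\perp$. It is positive for small $\delta$. Integrating over $U$ proves the second assertion.
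\end{proof}

\subsection{Extension to a convex function}

For Hermitian tuples of small operator norm, define the real function
\[
W(Y)=W_0(Y)-\frac1{nL}\log\det(1+\mathcal F_Y).
\]
The map $K\mapsto wKw'$ on $M_n$ has trace $\Tr w\Tr w'$. Expanding the logarithm, we find that $W$ is a series of terms $n^{-1}\Tr w\Tr w'$, where $w,w'$ are monomials in $Y$ and contractions from $\B$. The series does not depend on $N$. The coefficients of total degree $p\ge1$ have absolute sum at most $C^p(\mathbf 1_{p\ge3}+L^{-1})$.

Fix a real $\chi_0\in C_c^\infty(\mathbb R)$ with $\chi_0(x)=x$ on $[-1,1]$, and put
\[
\chi(x)=\delta\chi_0(x/\delta)=\int e^{itx}\hat\chi(t)\,dt,\qquad\text{so that}\quad\int|t|^j|\hat\chi(t)|\,dt\le C\delta^{1-j}\quad(j\le3).
\]
On all of $\cS$ define
\[
S(Y)=\tfrac12\langle Y,\cQ Y\rangle+\tilde W(Y),\qquad\tilde W(Y)=W(\chi(Y_1),\dots,\chi(Y_k)).
\]
This function is smooth and $\mathcal G$-invariant. On $\cS_\delta$, $e^{-nLS}$ is the density in Lemma \ref{lem:slice}.

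Inserting the Fourier integral into the series gives (d). For $L\ge\delta^{-2}$ it also gives
\[
\int|\omega|^j\,d|\mu|\le C\delta^{-j}(\delta^3+\delta/L)\le C\delta^{3-j},\qquad j=0,1,2,3 .
\]
By Duhamel's formula, each differentiation in a direction $A$ inserts $A$ into one of the two words and produces a factor at most $|\omega|$. The trace of a word with no insertion is at most $n$. With one insertion it is at most $\|A\|_1\le C\sqrt n\|A\|_2$. With two or more it is at most the product of their norms $\|\cdot\|_2$. Therefore
\[
\|\nabla\tilde W\|\le C\delta^2,\qquad|D^2\tilde W[A,A]|\le C\delta\|A\|_2^2,\qquad|D^3\tilde W[A,A,A]|\le C\|A\|_2^3 .
\]
Together with \eqref{coer}, this proves (c) for small $\delta$.

Finally, let $Y$ have density proportional to $e^{-nLS}$, and let $\cQ_\cS$ be the compression of $\cQ$ to $\cS^\C$. From $\E\nabla S(Y)=0$ we get $\E Y=-\cQ_\cS^+\,\E\nabla\tilde W$. Since $\cQ_\cS^+$ is elementary, $\|\E Y\|\le C\delta^2\le\delta/2$. Apply Gaussian concentration for uniformly log-concave measures to $v^*Y_\alpha v$, with $v$ in a $\frac14$-net of the unit sphere of $\C^n$. For large $L$ this gives
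\[
\mathbb P(\|Y\|\ge\delta)\le2k\,9^{2n}e^{-cnL\delta^2}\le e^{-n}.
\]
By Proposition \ref{prop:loc} and Lemma \ref{lem:slice}, also $\mathbb P(X\notin\cO_\delta)\le e^{-n}$. Off these two events, the conjugacy classes of $X$ and $\sigma+Y$ have the same conditional law. This proves (a). \qed

\begin{rmk}\label{rmk:unif}
The thresholds for $\delta$ and $L$ depend only on $\B$, on bounds for $V$ and $\sigma$, on the constants in \eqref{conf} and \eqref{stable}, on the distance from $\xi$ to the other levels, and on the elementary maps $\ad^+$, $\Gamma$, $\Lambda$ and $\cQ_\cS^+$. Under the perturbation in Lemma \ref{lem:pert}, the algebra $\B$ and all the ranks involved stay fixed, so these maps vary continuously. Hence one value of $L_0$ serves for a whole neighborhood of $V$.
\end{rmk}

\end{document}
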